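# Words of all lengths and the maximum generalized resolution of orthogonal arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grömping and Xu (2014) expressed the number of shortest words of an orthogonal array through $R^2$ values and canonical correlations. On this basis they defined and bounded the generalized resolution $\mathrm{GR}$ for qualitative factors. We extend their identity to words of every length and give an upper bound for $\mathrm{GR}$ that accounts for the number of factors. For $N$-run arrays of strength 2 whose number of factors exceeds Rao's limit for strength 3 by a fixed proportion, this bound forces $4-\mathrm{GR}$ to be at least of order $N^{-1/2}$, where the earlier bound gives at most order $N^{-1}$. Explicit arrays attain the order $N^{-1/2}$ for every number of levels $s\ge3$. For odd prime powers $s$ these arrays can be saturated. For $N=s^m$ with $m$ a fixed odd prime, they attain the bound asymptotically, constant included, as $s\to\infty$.

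## 1. Introduction

The generalized word length pattern $A_1,A_2,\ldots$ of Xu and Wu (2001) measures aliasing in an orthogonal array (OA). The resolution $R$ is the index of its first nonzero entry. Grömping and Xu (2014), cited as GX below, proved that the contribution of $R$ factors to $A_R$ is the sum of the squared canonical correlations between one of them and the full model in the others. This led them to two extensions, $\mathrm{GR}$ and $\mathrm{GR}_{\rm ind}$, of the two-level generalized resolution of Deng and Tang (1999). For $s$-level arrays in $N$ runs they showed that

$$
\mathrm{GR}_{\rm ind}\le \mathrm{GR}\le R+1-\sqrt{\frac{r(s^R-r)}{N^2(s-1)}},\qquad r=N \bmod s^R. \tag{1}
$$

Their identity covers only words of length $R$. The bound (1) ignores the number of factors and is void when $s^R$ divides $N$, so it leaves open how large $\mathrm{GR}$ can be in a screening design with many factors.

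Our first result, Theorem 1, gives a regression interpretation to words of all lengths. Among related results, Cheng and Ye (2004) connected indicator function coefficients with the aliasing of single contrasts. Grömping and Bailey (2016) and Grömping (2017) used the canonical correlations of GX to define regularity and to rank designs. Grömping (2018) split word counts of any length into coding invariant contributions, based on the singular values of one interaction matrix. Theorem 1 instead describes how much of one effect is explained by another.

Most of the paper concerns the largest possible $\mathrm{GR}$. For example, let $s$ be an odd prime power and $N=s^m$ with $m\ge3$ odd. We show that, among saturated $s$-level arrays of strength 2,

$$
\frac{s-1}{\sqrt{N-2s+1}}\;\le\;4-\max \mathrm{GR}\;\le\;\sqrt s\,\frac{s-1}{\sqrt N}. \tag{2}
$$

For fixed prime $m$, the factor $\sqrt s$ can be replaced by $1+O(s^{-1/2})$. In this setting (1) only gives $\mathrm{GR}\le4$, and the regular arrays have $\mathrm{GR}=3$.

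The closest work is that of Shi and Tang (2018, 2023) and Chen, Shi and Tang (2023). They obtained designs with maximum or nearly maximum $\mathrm{GR}$ from Hadamard matrices, in particular from Paley's, to which Bulutoglu and Cheng (2003) had applied character sum estimates. All of these results concern two levels. We know of no earlier determination of the order of $4-\max\mathrm{GR}$ for any $s\ge3$.

Section 2 treats words of arbitrary length, and Section 3 derives the upper bound. Section 4 analyzes two classes of arrays. Section 5 combines them with the bound, and Section 6 discusses what remains open. An algebraic lemma is proved in the Appendix.

We write $\mathrm{OA}(N,s^n,t)$ for an array of strength $t$ with $N$ runs and $n$ factors at $s$ levels. In Section 2, factor $c$ may have its own number $s_c$ of levels. The Frobenius and spectral norms are $\|\cdot\|_F$ and $\|\cdot\|_2$. A star on a field denotes its nonzero elements. As in GX, $R^2$ stands for a coefficient of determination.

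## 2. Projection frequencies of arbitrary length

Code factor $c$ by $s_c-1$ orthogonal contrasts, each with mean square 1 over the levels. For a nonempty set $S$ of factors, the interaction matrix $\mathbf X_S$ consists of the $\mathrm{df}(S)=\prod_{c\in S}(s_c-1)$ products of one contrast column per factor. The projection frequencies and word counts are

$$
a(S)=\|\mathbf 1^{\rm T}\mathbf X_S\|_F^2/N^2,\qquad A_k=\sum_{|S|=k}a(S).
$$

Let $\delta_c(i,j)$ indicate that runs $i$ and $j$ agree in factor $c$. Orthogonality of the contrasts gives

$$
(\mathbf X_S\mathbf X_S^{\rm T})_{ij}=\prod_{c\in S}\{s_c\delta_c(i,j)-1\}. \tag{3}
$$

Call a set $U$ *complete* if the projection onto $U$ is an equally replicated full factorial. Then $\mathbf 1^{\rm T}\mathbf X_U=\mathbf 0$ and $\mathbf X_U^{\rm T}\mathbf X_U=N\mathbf I$.

Let $U,V$ be disjoint nonempty sets with $U$ complete. Let $\mathbf Y$ be $\mathbf X_V$ with its columns centered. Write $\mathbf H$ and $\boldsymbol\Pi$ for the orthogonal projectors onto the column spaces of $\mathbf X_U$ and $\mathbf Y$. The share of the variation in $\mathbf X_V$ explained by $\mathbf X_U$ is

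$$
\bar R^2(V\mid U)=\|\mathbf{HY}\|_F^2/\|\mathbf Y\|_F^2,
$$

taken as 0 if $\mathbf Y=\mathbf 0$. This is the redundancy index of Stewart and Love (1968).

Choose an orthonormal basis $\mathbf v_1,\mathbf v_2,\ldots$ of the column space of $\mathbf Y$ with $\boldsymbol\Pi\mathbf H\boldsymbol\Pi=\sum_j r_j^2\mathbf v_j\mathbf v_j^{\rm T}$ and $r_1\ge r_2\ge\cdots\ge0$. The $r_j$ are the canonical correlations between $\mathbf X_V$ and $\mathbf X_U$, padded with zeros, and the $\mathbf v_j$ are canonical variates. Put $w_j=\|\mathbf Y^{\rm T}\mathbf v_j\|^2/N>0$. By (3), none of these definitions depends on the choice of normalized contrasts.

**Theorem 1.** *In any design, let $U,V$ be disjoint nonempty sets of factors, with $U$ complete.*

(i) *We have*
$$
a(U\cup V)=\{\mathrm{df}(V)-a(V)\}\,\bar R^2(V\mid U)=\sum_j w_jr_j^2 .
$$

(ii) *If $V$ is also complete, then all $w_j=1$. Thus $a(U\cup V)$ is the sum of the squared canonical correlations. It is also the sum of the $R^2$ values from regressing the columns of $\mathbf X_V$ on $\mathbf X_U$.*

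(iii) *If the full model in $U$ replaces $\mathbf X_U$, then* (i) *and* (ii) *hold with $\sum_{\emptyset\ne U'\subseteq U}a(U'\cup V)$ in place of $a(U\cup V)$.*

*Proof.* The column sums of $\mathbf X_{U\cup V}$ are the entries of $\mathbf X_U^{\rm T}\mathbf X_V=\mathbf X_U^{\rm T}\mathbf Y$, as in the Appendix of GX. Since $\mathbf H=\mathbf X_U\mathbf X_U^{\rm T}/N$,

$$
N a(U\cup V)=\|\mathbf{HY}\|_F^2=\operatorname{tr}(\mathbf Y^{\rm T}\boldsymbol\Pi\mathbf H\boldsymbol\Pi\mathbf Y)=N\sum_jw_jr_j^2.
$$

By (3), $\|\mathbf X_V\|_F^2=N\,\mathrm{df}(V)$ whether or not $V$ is complete. Centering removes $Na(V)$, which proves (i).

If $V$ is complete, then $\mathbf Y^{\rm T}\mathbf Y=N\mathbf I$ and $\mathbf{YY}^{\rm T}=N\boldsymbol\Pi$. This gives (ii).

For (iii), repeat the argument with the projector $\sum_{\emptyset\neq U'\subseteq U}\mathbf X_{U'}\mathbf X_{U'}^{\rm T}/N$ of the centered full model. ∎

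**Remark 1.** Theorems 1 and 3 of GX are the case $|U|=R-1$, $|V|=1$ of part (iii), in which the terms with $U'\neq U$ vanish. Part (ii) carries their unweighted interpretation to all lengths up to $2R-2$. Part (i), with $U$ a single factor, covers every length $k\geq 2$ in every OA.

**Remark 2.** The range $2R-2$ for the unweighted form is best possible. Put $t=R-1$ and take a Reed–Solomon $\mathrm{OA}(s^t,s^{2t+1},t)$ with a prime power $s>2t+2$. Then $A_{2t+1}$ counts the dual codewords without a zero entry, so it is at least $s^{t+1}-(2t+1)s^t>N$. A sum of squared canonical correlations cannot exceed $N-1$.

**Example 1.** Two distinct runs of an $\mathrm{OA}(16,4^5,2)$ agree in exactly one factor. By (3), $a(S)=3,3,18$ for $|S|=3,4,5$. Hence the squared canonical correlations between two disjoint two-factor interactions sum to 3. Each two-factor interaction explains $18/(27-3)=75\%$ of the variation in the complementary three-factor interaction.

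## 3. An upper bound for generalized resolution

For an $\mathrm{OA}(N,s^n,R-1)$, the definitions of GX read

$$
\mathrm{GR}=R+1-\max_{|S|=R}\sqrt{\frac{a(S)}{s-1}},\qquad
\mathrm{GR}_{\rm ind}=R+1-\max_{|S|=R}\,\max_{c\in S}\,r_1(\mathbf X_{\{c\}};\mathbf X_{S\setminus\{c\}}).
$$

We use these formulas also when $A_R=0$. Deleting factors then never decreases either quantity.

Rao's bound (see Hedayat, Sloane and Stufken, 1999, Chapter 2) states that strength $t$ requires $N\ge B_t$, where

$$
B_{2j}=\sum_{i=0}^j\binom ni(s-1)^i,\qquad B_{2j+1}=s\sum_{i=0}^j\binom{n-1}i(s-1)^i .
$$

The next theorem converts the number of runs missing for strength $R$ into unavoidable aliasing. Its proof applies the linear programming method of Delsarte (1973), with polynomials of the kind used by Levenshtein (1995). Xu (2003, 2005) used moment and linear programming bounds for word counts. The point here is a closed form that can be matched by constructions.

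**Theorem 2.** *Let $n\ge R\ge2$ and $e=\lfloor R/2\rfloor$. An $\mathrm{OA}(N,s^n,R-1)$ with $N<B_R$ satisfies*

$$
(R+1-\mathrm{GR})^2\;\ge\;\frac{A_R}{(s-1)\binom nR}\;\ge\;\frac{(s-1)^{e-1}}{\binom{n-R+e}{e}}\cdot\frac{B_R-N}{N-B_{R-2}}. \tag{4}
$$

*For $R=3$ this becomes*

$$
(4-\mathrm{GR})^2\ge\frac1{N-s}\left\{s(s-1)-\frac{N-s^2}{n-2}\right\}. \tag{5}
$$

*Proof.* The first inequality in (4) compares a maximum with a mean.

For the second, let $P_j(x;n)$ be the Krawtchouk polynomials. They are orthogonal for the binomial distribution $\mathrm{Bin}(n,1-1/s)$. The leading coefficient of $P_j$ is $(-s)^j/j!$, and both its mean square and its value at 0 equal $\binom nj(s-1)^j$. If $d_{ij}$ is the Hamming distance between runs $i$ and $j$, summing (3) gives $A_k=N^{-2}\sum_{i,j}P_k(d_{ij};n)$.

Put $\epsilon=R-2e\in\{0,1\}$, $n'=n-\epsilon$ and $N'=N/s^\epsilon$. Let

$$
v=\binom{n'}e(s-1)^e,\qquad W=\sum_{j<e}\binom{n'}j(s-1)^j .
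$$

Then $B_R=s^\epsilon(W+v)$ and $B_{R-2}=s^\epsilon W$. Since $N\ge B_{R-1}>B_{R-2}$, we may define $\beta=v/(N'-W)$ and

$$
\phi(x)=\left\{\frac{s(n-x)}n\right\}^{\epsilon}\Big\{P_e(x;n')+\beta\sum_{j<e}P_j(x;n')\Big\}^2=\sum_{k=0}^R\phi_kP_k(x;n).
$$

The first factor turns the weights of $\mathrm{Bin}(n,1-1/s)$ into those of $\mathrm{Bin}(n',1-1/s)$. Hence $\phi_0=v+\beta^2W$. Comparing leading coefficients gives $\phi_R=R!/(n^\epsilon e!^2)$. Also $\phi(0)=s^\epsilon(v+\beta W)^2=s^\epsilon(\beta N')^2$.

Now $A_1=\cdots=A_{R-1}=0$, and $\phi\ge0$ on $[0,n]$. Keeping only the terms with $i=j$ gives

$$
\phi_0+\phi_RA_R=N^{-2}\sum_{i,j}\phi(d_{ij})\ge\phi(0)/N=\beta^2N'.
$$

Therefore

$$
\phi_RA_R\ge v(\beta-1)=v\,\frac{B_R-N}{N-B_{R-2}}.
$$

As $\phi_R\binom nR=\binom{n'}e\binom{n'-e}e$ and $n'-e=n-R+e$, this proves (4). Inserting $B_1=s$ and $B_3=s^2+s(s-1)(n-2)$ gives (5). ∎

**Example 2.** For the 12-run Plackett–Burman design ($R=3$) and for its 24-run foldover with 12 factors ($R=4$), the right-hand side of (4) is $1/9$. Both designs attain the bound.

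GX gave explicit values of $\mathrm{GR}$ for two classes of symmetric arrays, with $s^2$ and $2s^2$ runs. These values are the cases $\lambda=1,2$ of a single formula.

**Corollary 1.** *For $s\ge3$, every $\mathrm{OA}(\lambda s^2,s^{\lambda s},2)$ has*

$$
\mathrm{GR}\le4-\sqrt{(s-2)/(\lambda s-2)} .
$$

*This agrees with* (1) *for $\lambda=1,2$ and is strictly stronger for every $\lambda\ge3$.*

*Proof.* The bound follows by substitution in (5). With $\ell=\lambda\bmod s$, the radicand in (1) is $\ell(s-\ell)/\{\lambda^2(s-1)\}$. For $\lambda<s$, the comparison follows from

$$
\lambda(s-1)(s-2)-(s-\lambda)(\lambda s-2)=s(\lambda-1)(\lambda-2).
$$

For $\lambda\ge s$, use $\ell(s-\ell)\le(s-1)(s-2)$ and $\lambda^2>\lambda s-2$. ∎

## 4. Two classes of arrays with high generalized resolution

We take the levels from $\mathrm{GF}(s)$, with $\psi$ a nontrivial additive character, or from $\mathbb Z_s$, with $\psi(z)=\exp(2\pi \mathrm iz/s)$. For three columns $d_1,d_2,d_3$, put

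$$
T(c)=\frac1N\sum_{\text{runs}}\psi(c_1d_1+c_2d_2+c_3d_3).
$$

Arrange the values with all $c_i\ne0$ in a matrix $\mathbf T$, with rows indexed by $c_1$ and columns by $(c_2,c_3)$.

**Lemma 1.** *In an array of strength 2, the singular values of $\mathbf T$ are the canonical correlations between the first factor and the interaction of the other two. In particular, $\|\mathbf T\|_2=r_1\le1$ and $\|\mathbf T\|_F^2=a(\{1,2,3\})\le s-1$.*

*Proof.* The nontrivial characters form an orthonormal basis of the complex contrasts. So $\mathbf T$ arises from $\mathbf X_{\{1\}}^{\rm T}\mathbf X_{\{2,3\}}/N$ by multiplication with unitary matrices on both sides. The singular values of the latter matrix are the $r_j$, and Theorem 1(ii) applies. ∎

### 4.1. Saturated arrays

Let $s$ be an odd prime power, $m\ge3$ odd and $N=s^m$. Put $K=\mathrm{GF}(s)$ and $F=\mathrm{GF}(N)$, with trace $\operatorname{Tr}:F\to K$. Write $y^{[j]}=y^{s^j}$, with $j$ taken modulo $m$.

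The $K$-linear map $L(y)=y^{[1]}+y^{[-1]}$ is self-adjoint for the form $\operatorname{Tr}(yz)$. It is invertible, because $L(y)=0$ gives $y^{[2]}=-y$ and hence $y=y^{[2m]}=-y$. Define

$$
Q(u)=\operatorname{Tr}\{uL^{-1}(u)\}.
$$

Fix a nonsquare $\theta\in K$. Since $m$ is odd, $\theta$ is also a nonsquare in $F$. So $(\varepsilon,u)\mapsto\varepsilon u^2$ is two-to-one from $\{1,\theta\}\times F$ onto $F$.

The array $D(s,m)$ has one run for each $x\in F$, and one column for each $b$ in a set of representatives of $F^*/K^*$. Its entry in run $x=\varepsilon u^2$ and column $b$ is

$$
\varepsilon\,Q(bu). \tag{6}
$$

This does not depend on how $x$ is represented.

With $m=2h+1$, one checks that

$$
Q(u)=(-1)^h\operatorname{Tr}\Big\{u^2/2+\sum_{l=1}^h(-1)^l\,u\,u^{[2l]}\Big\}.
$$

The columns therefore come from a sequence of Helleseth and Gong (2002), whose ideal autocorrelation property amounts to strength 2. What we add is control of all triples of columns, which becomes possible when $Q$ is written through $L^{-1}$.

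For three distinct column labels $b_1,b_2,b_3$ and $c\in K^3$, let

$$
\Lambda_c(u)=\sum_{i=1}^3c_ib_iL^{-1}(b_iu),\qquad \Delta(c)=\det\nolimits_K\Lambda_c .
$$

We regard $\Delta$ as a form of degree $m$ over $K$. The following lemma is proved in the Appendix.

**Lemma 2.** *Let $c\in K^3$ be nonzero.*

(i) *If some $c_i=0$, then $\Lambda_c$ is invertible.*

(ii) *In all cases, $\dim_K\ker\Lambda_c\le2$.*

(iii) *If $m$ is prime, the form $\Delta$ is irreducible over $K$.*

**Theorem 3.** *The array $D(s,m)$ is a saturated $\mathrm{OA}(N,s^{(N-1)/(s-1)},2)$. With $\mu=\min(m,s-1)$ and $\nu^*=(s-1)\mu$, it satisfies*

$$
\mathrm{GR}\ge4-\sqrt{\nu^*s/N},\qquad \mathrm{GR}_{\rm ind}\ge4-\sqrt{\mu\nu^*s/N}.
$$

*If $m$ is prime, both inequalities also hold with $\nu^*=s+1+(m-1)(m-2)\sqrt s$.*

*Proof.* Fix three columns and $c\neq0$. The map $\Lambda_c$ is self-adjoint, so the quadratic form

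$$
Q_c(u)=\sum_ic_iQ(b_iu)=\operatorname{Tr}\{u\Lambda_c(u)\}
$$

has rank $m-\kappa$, where $\kappa=\dim\ker\Lambda_c$. Put $G(\varepsilon)=\sum_{u\in F}\psi\{\varepsilon Q_c(u)\}$. By (6),

$$
T(c)=\{G(1)+G(\theta)\}/(2N).
$$

A quadratic Gauss sum $\sum_{z\in K}\psi(\alpha z^2)$ with $\alpha\ne0$ has modulus $\sqrt s$, and it changes sign when $\alpha$ is multiplied by $\theta$. Diagonalizing $Q_c$ therefore gives $|G(1)|=s^{(m+\kappa)/2}$ and $G(\theta)=(-1)^{m-\kappa}G(1)$. Since $m$ is odd and $\kappa\le2$ by Lemma 2(ii),

$$
|T(c)|^2=\begin{cases}s/N,&\kappa=1,\\0,&\kappa=0\text{ or }2.\end{cases} \tag{7}
$$

By Lemma 2(i), $T(c)=0$ whenever $c\ne0$ has a zero coordinate. Hence the array has strength 2.

Let $\nu$ be the number of points $(c_1:c_2:c_3)$ of the projective plane over $K$ with $\kappa=1$. These points have no zero coordinate, so each row of $\mathbf T$ has exactly $\nu$ nonzero entries. By (7) and Lemma 1, the three columns have

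$$
a(S)/(s-1)=\nu s/N .
$$

For fixed $(c_2,c_3)$, $\Delta$ is a polynomial of degree exactly $m$ in $c_1$, because $\Delta(1,0,0)\ne0$. So each column of $\mathbf T$ has at most $\mu$ nonzero entries. Normalizing $c_3=1$ shows that $\nu\le(s-1)\mu$.

The squared spectral norm of a matrix is at most the product of its largest absolute row sum and its largest absolute column sum. Thus $r_1^2\le\mu\nu s/N$. This holds for every ordering of the three columns, which proves the first two inequalities.

Now let $m$ be prime, so that $\Delta$ is irreducible over $K$. The number $\nu$ is at most the number of $K$-rational points of the curve $\Delta=0$. An absolutely irreducible projective plane curve of degree $m$, singular or not, has at most $s+1+(m-1)(m-2)\sqrt s$ such points (Aubry and Perret, 1996). If $\Delta$ is not absolutely irreducible, it is a product of $m$ distinct conjugate linear forms, because $m$ is prime. A rational point then lies on all $m$ lines, so $\nu\le1$. ∎

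### 4.2. Arbitrary numbers of levels

Let $s\ge3$ be any integer, and let $q\equiv1\pmod s$ be a prime power. Fix a surjective homomorphism $\log:\mathrm{GF}(q)^*\to\mathbb Z_s$. Then $\chi=\psi\circ\log$ is a multiplicative character of order $s$, and we set $\chi(0)=0$.

Let $\mathcal P=\{(1,t):t\in\mathrm{GF}(q)\}\cup\{(0,1)\}$, and write $[x,b]$ for the determinant of $x,b\in\mathcal P$. The values $\log[x,b]$, $x\ne b$, form the classical generalized conference matrix, the $s$-level version of the matrix of Paley (1933). We fill its empty diagonal with the help of a small seed array.

Take an $\mathrm{OA}(M,s^{2k},2)$ over $\mathbb Z_s$ with columns $h_1,\ldots,h_k,h'_1,\ldots,h'_k$, where $2\le k\le q$. Choose distinct monic irreducible quadratics $g_1,\ldots,g_k$ over $\mathrm{GF}(q)$. Put $\xi_j((1,t))=\log g_j(t)$ and $\xi_j((0,1))=0$.

The new array has a block of $M$ runs for each $x\in\mathcal P$. Its columns are labeled $(b,j)$, with $b\in\mathcal P$ and $1\le j\le k$. In block $x$, column $(b,j)$ equals

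$$
h_j+\xi_j(x)+\log[x,b]\quad\text{if }x\ne b,\qquad\qquad h_j'\quad\text{if }x=b. \tag{8}
$$

**Theorem 4.** *The array* (8) *is an $\mathrm{OA}(M(q+1),s^{k(q+1)},2)$ with*

$$
\mathrm{GR}\ge\mathrm{GR}_{\rm ind}\ge4-\frac{8\sqrt{(s-1)q}+4}{q+1}.
$$

*For $k=2$, the exact values are*

$$
\mathrm{GR}=\mathrm{GR}_{\rm ind}=4-\frac{\sqrt{(s-2)q}}{q+1}.
$$

*Proof.* Within a block, each column is a translate of a seed column. Two columns are orthogonal in every block in which they use different seed columns. They use the same seed column only if they are of the form $(b,j),(b',j)$ and $x\ne b,b'$. Over these $q-1$ blocks, $[x,b]/[x,b']$ runs through $\mathrm{GF}(q)^*$, so the difference of the two columns is equidistributed on $\mathbb Z_s$. This difference is constant within a block, and $h_j$ is balanced. Hence the array has strength 2.

For three columns $(b_i,j_i)$, write $\mathbf T=(q+1)^{-1}\sum_x\mathbf T_x$, where $\mathbf T_x$ is computed from block $x$. If the block uses exactly two seed columns, then $\mathbf T_x=\mathbf 0$, because one of the two occurs only once and is independent of the other. If it uses three, Lemma 1 gives $\|\mathbf T_x\|_2\le1$.

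*Case 1: $j_1=j_2=j_3$.* The blocks $x=b_i$ contribute nothing. In the other blocks, $T_x(c)=0$ unless $c_1+c_2+c_3=0$, in which case $T_x(c)=\prod_i\chi^{c_i}([x,b_i])$.

Write $b_3=\alpha_1b_1+\alpha_2b_2$, where $\alpha_1\alpha_2\ne0$. Over these blocks, $z=\alpha_1[x,b_1]/[x,b_3]$ runs through $\mathrm{GF}(q)\setminus\{0,1\}$. Up to a factor of modulus 1, the sum over $x$ is therefore the Jacobi sum $\sum_z\chi^{c_1}(z)\chi^{c_2}(1-z)$. The characters $\chi^{c_1}$, $\chi^{c_2}$ and $\chi^{c_1+c_2}$ are nontrivial, so this sum has modulus $\sqrt q$ (Lidl and Niederreiter, 1997, Chapter 5).

Each row of $\mathbf T$ thus has $s-2$ nonzero entries of modulus $\sqrt q/(q+1)$, and different rows have disjoint supports. All canonical correlations equal $\sqrt{(s-2)q}/(q+1)$.

*Case 2: exactly two of the $j_i$ agree.* Call the corresponding columns $(b,j)$ and $(b',j)$. Only the blocks $x=b,b'$ can contribute. Since $q\ge4$,

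$$
r_1\le2/(q+1)\le\sqrt{(s-2)q}/(q+1).
$$

For $k=2$ there is no further case, and the exact values follow.

*Case 3: the $j_i$ are distinct.* Represent each $c_i$ in $\{1,\ldots,s-1\}$. Let $\tau(c)$ be the value of $T(c)$ for the seed columns $h_{j_1},h_{j_2},h_{j_3}$. For $x=(1,t)\notin\{b_1,b_2,b_3\}$,

$$
T_x(c)=\tau(c)\chi\{p_c(t)\},\qquad p_c(t)=\prod_{i=1}^3\{[(1,t),b_i]\,g_{j_i}(t)\}^{c_i}.
$$

The polynomial $p_c$ vanishes at the excluded values of $t$. It has at most nine distinct roots in an algebraic closure. It is not a constant times an $s$th power, because $g_{j_1}$ occurs with multiplicity $c_1$.

Weil's theorem bounds the character sum of such a polynomial with $d$ distinct roots by $(d-1)\sqrt q$ (Lidl and Niederreiter, 1997, Theorem 5.41). Hence $|\sum_t\chi\{p_c(t)\}|\le8\sqrt q$. By Lemma 1, $\sum_c|\tau(c)|^2\le s-1$. So the sum of $\mathbf T_x$ over these blocks has Frobenius norm, and hence spectral norm, at most $8\sqrt{(s-1)q}$. At most four blocks remain, each with $\|\mathbf T_x\|_2\le1$. ∎

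**Example 3.** Table 1 compares the two constructions with the upper bounds. The first four arrays are saturated, and the regular arrays with the same parameters have $\mathrm{GR}=3$.

*Table 1. Values of and bounds for $\mathrm{GR}$, rounded to three decimals.*

| Array | Construction | $\mathrm{GR}$ | Bound from (5) | Bound (1) |
|---|---|---|---|---|
| $\mathrm{OA}(27,3^{13},2)$ | Theorem 3 | ≥ 3.333 | 3.574 | 4 |
| $\mathrm{OA}(243,3^{121},2)$ | Theorem 3 | ≥ 3.778 | 3.870 | 4 |
| $\mathrm{OA}(2187,3^{1093},2)$ | Theorem 3 | ≥ 3.926 | 3.957 | 4 |
| $\mathrm{OA}(343,7^{57},2)$ | Theorem 3 | ≥ 3.485 | 3.670 | 4 |
| $\mathrm{OA}(72,3^{16},2)$ | Theorem 4, $q=7$ | 3.669 | 3.853 | 3.875 |
| $\mathrm{OA}(224,4^{28},2)$ | Theorem 4, $q=13$ | 3.636 | 3.865 | 3.918 |

## 5. Maximum generalized resolution

Put $\delta=4-\max\mathrm{GR}$ and $\delta_{\rm ind}=4-\max\mathrm{GR}_{\rm ind}$, with the maxima taken over all $\mathrm{OA}(N,s^n,2)$. By (1), $\delta\le\delta_{\rm ind}$. Rao's bound excludes strength 3 once $n$ exceeds about $1/s$ of the saturated value $(N-1)/(s-1)$. The next theorem concerns this range.

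**Theorem 5.**

(i) *Fix an odd prime power $s$ and $\rho\in(1/s,1]$. Let $N=s^m$ with $m\to\infty$ through odd integers, and let $\rho(N-1)\le n(s-1)\le N-1$. Then*

$$
(s-1)(s-1/\rho)-o(1)\le N\delta^2\le s(s-1)^2,\qquad N\delta_{\rm ind}^2\le s(s-1)^3 .
$$

(ii) *Fix an odd prime $m$, and let $s\to\infty$ through odd prime powers. If $N=s^m$, $n\le(N-1)/(s-1)$ and $ns^2/N\to\infty$, then*

$$
\max\mathrm{GR}=4-\{1+o(1)\}\frac{s}{\sqrt N}.
$$

(iii) *Let $s\ge3$ be any integer and $q\equiv1\pmod s$ a prime power. For $s\ne6$, $N=s^2(q+1)$ and $n=2(q+1)$,*

$$
s(s-2)/2\le N\delta^2\le N\delta_{\rm ind}^2\le s^2(s-2).
$$

*For $s=6$, $N=72(q+1)$ and $n=3(q+1)$, both $\delta$ and $\delta_{\rm ind}$ have exact order $N^{-1/2}$ as $q\to\infty$.*

*Proof.* In (i), $(N-s^2)/(n-2)\le(s-1)/\rho+o(1)$, so (5) gives the lower bound. For the upper bounds, take any $n$ columns of $D(s,m)$ and use $\mu\le s-1$ in Theorem 3.

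In (ii), $(N-s^2)/(n-2)=o(s^2)$, so (5) gives $N\delta^2\ge\{1-o(1)\}s^2$. Theorem 3 gives $N\delta^2\le s\{s+1+(m-1)(m-2)\sqrt s\}$.

In (iii) with $s\ne6$, we have $(N-s^2)/(n-2)=s^2/2$, and (5) gives the lower bound. Two orthogonal Latin squares of order $s$ exist (Bose, Shrikhande and Parker, 1960), and hence so does an $\mathrm{OA}(s^2,s^4,2)$. Theorem 4 with $k=2$ gives the upper bound.

For $s=6$, the expression in braces in (5) tends to 6. An $\mathrm{OA}(72,6^6,2)$ exists (Hanani, 1975), so Theorem 4 applies with $k=3$. ∎

**Remark 3.** By Dirichlet's theorem, part (iii) covers infinitely many run sizes for each $s$. For saturated arrays, the right-hand side of (5) equals $(s-1)^2/(N-2s+1)$. Together with Theorem 3, this proves (2).

## 6. Discussion

Every projection frequency of an OA measures explained variation between two factorial effects. Up to length $2R-2$ it is an unweighted sum of squared canonical correlations.

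For screening designs of strength 2, Theorem 5 gives the size of the aliasing that must be accepted. If the number of factors exceeds Rao's limit for strength 3 by a fixed proportion, some main effect contrast has a correlation of order at least $N^{-1/2}$ with a two-factor interaction contrast. In the arrays of Section 4, no such correlation is of larger order, whatever the coding.

Three questions remain open. For fixed $s$ we have determined the order of $4-\max\mathrm{GR}$, but not the constant. For $s$ even or not a prime power, our arrays are not saturated. For $R\ge4$, the bound (4) is attained in Example 2, but we have not shown that it has the right order in general.

## Appendix: Proof of Lemma 2

Since $m$ is odd, $z^{[2]}=z$ holds only for $z\in K$. Recall also that $b_i/b_j\notin K$ for $i\ne j$.

*Parts* (i) *and* (iii). Identify an element of $F$ with multiplication by that element, and put $\Lambda_i=b_iL^{-1}b_i$. For indeterminates $c_1,c_2$,

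$$
b_1b_2\,\Lambda_1^{-1}(c_1\Lambda_1+c_2\Lambda_2)\Lambda_2^{-1}\,b_1b_2=c_1b_1Lb_1+c_2b_2Lb_2 .
$$

Extend scalars from $K$ to $F$, and use the coordinates $z^{[0]},\ldots,z^{[m-1]}$. The matrix of the right-hand side then has the entry

$$
\gamma_j=c_1(b_1b_1^{[1]})^{[j]}+c_2(b_2b_2^{[1]})^{[j]}
$$

in positions $(j,j+1)$ and $(j+1,j)$, with indices modulo $m$, and zeros elsewhere.

A cycle of odd length has no perfect matching. So only the two cyclic shifts contribute to the determinant, and both are even permutations. The determinant is therefore $2\prod_j\gamma_j$. With $\zeta=(b_1/b_2)^{1+s}$, it follows that

$$
\Delta(c_1,c_2,0)=C\prod_{j=0}^{m-1}(c_1\zeta^{[j]}+c_2),\qquad C\in K^*. \tag{9}
$$

If $\zeta$ were in $K$, then $\zeta^{[1]}=\zeta$ would give $(b_1/b_2)^{[2]}=b_1/b_2$, which is impossible. So (9) has no nontrivial zero in $K^2$. By symmetry in the three indices, this proves (i).

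If $m$ is prime, then $\zeta$ has degree $m$ over $K$, and (9) is irreducible over $K$. A factorization of $\Delta$ into forms of positive degree would restrict to such a factorization of (9). This proves (iii).

*Part* (ii). By (i), we may assume that all $c_i\ne0$. Then $\langle y,z\rangle=\sum_ic_iy_iz_i$ is a nondegenerate symmetric bilinear form on $F^3$. With $[j]$ acting coordinatewise, $\langle y,z\rangle^{[j]}=\langle y^{[j]},z^{[j]}\rangle$. Put $b=(b_1,b_2,b_3)$ and $\gamma=\langle b,b^{[1]}\rangle$.

To $u\in\ker\Lambda_c$ assign the vector $y$ with $y_i=L^{-1}(b_iu)$. This assignment is $K$-linear and injective. Let $\mathcal Y$ be its image. Every $y\in\mathcal Y$ satisfies

$$
\langle b,y\rangle=0,\qquad y^{[2]}+y=u^{[1]}b^{[1]}. \tag{10}
$$

The first equation gives $\langle b^{[2]},y^{[2]}\rangle=0$. Pairing the second with $b^{[2]}$ therefore yields

$$
\langle b^{[2]},y\rangle=u^{[1]}\gamma^{[1]}. \tag{11}
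$$

Suppose first that $\gamma=0$. The vectors $b$ and $b^{[2]}$ are linearly independent over $F$, since $b_1/b_2\notin K$. Both $y$ and $b^{[1]}$ are orthogonal to these two vectors, so $y=zb^{[1]}$ for some $z\in F$. Now (10) reads

$$
z^{[2]}b^{[3]}+zb^{[1]}=u^{[1]}b^{[1]}.
$$

As $b^{[1]}$ and $b^{[3]}$ are also independent, $z=0$. Hence the kernel is trivial.

Suppose now that $\gamma\ne0$. By (10) and (11), every $y\in\mathcal Y$ satisfies $y^{[2]}=Ey$, where $E$ is the $F$-linear map

$$
Ey=-y+\frac{\langle b^{[2]},y\rangle}{\gamma^{[1]}}\,b^{[1]} .
$$

We claim that elements of $\mathcal Y$ that are independent over $K$ are independent over $F$. Otherwise, choose among them a nontrivial relation $\sum_l\lambda_ly_{(l)}=0$ over $F$ with the fewest terms, scaled so that one coefficient is 1. Applying $E$ and then $[-2]$ gives $\sum_l\lambda_l^{[-2]}y_{(l)}=0$. The difference of the two relations has fewer terms, so $\lambda_l^{[-2]}=\lambda_l$ for all $l$. Then all $\lambda_l$ lie in $K$, a contradiction.

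By (10), $\mathcal Y$ lies in the two-dimensional $F$-space orthogonal to $b$. Hence $\dim_K\ker\Lambda_c=\dim_K\mathcal Y\le2$. ∎
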